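\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Curves of subextremal type]{Curves of subextremal type and their
deformations}
\author{Claude}
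\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiarli, Greco and Nagel proved that the space curves of subextremal type of
degree $d\ge 7$ and genus $g<0$ give two irreducible components of the Hilbert
scheme, which have equal dimension and meet in codimension one. We give a short
proof. A single projective bundle parameterizes both families, and a single
lemma on double structures controls their deformations. The proof works for all
$g\le\binom{d-3}{2}-2$, the range in which they conjectured the result to hold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the Hilbert scheme $H_{d,g}$ of locally Cohen-Macaulay space
curves of degree $d$ and arithmetic genus $g$, near the curves whose Rao
function is large. The largest Rao function is that of the extremal curves,
which by Martin-Deschamps and Perrin \cite{MDP} give a component of $H_{d,g}$.
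The next largest is that of Nollet's subextremal curves \cite{N}. Chiarli, Greco
and Nagel \cite{CGN} considered the curves that reach Nollet's bound in the
degrees $1,\dots,d-3$ and named them curves of subextremal type.

Their main result (\cite{CGN}, Corollaries 5.6 and 6.5) has two parts. If
$d\ge7$ and $g\le\binom{d-3}{2}-2$, these curves fall into two irreducible
families of dimension $\frac32d(d-5)+19-2g$ that meet in codimension one: the
subextremal ones, and those lying in a double plane. If moreover $g<0$, each
family is dense in a component of $H_{d,g}$. The first part rests on the
classification of curves in a double plane, on liaison, and on a tangent space
computation. The second is proved by going through the ways in which a nearby
curve could decompose; negative genus guarantees that such a curve is not
integral. The authors conjecture at the end of their paper that the condition
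$g<0$ can be dropped.

We prove both parts for $d\ge7$ and $g\le\binom{d-3}{2}-2$ (Theorem
\ref{families} and Corollary \ref{summary}), without using any result of
\cite{CGN}. We are not aware of an earlier proof of the conjecture. The
equations, the Betti numbers and the smoothness of individual strata, which are
also treated in \cite{CGN}, are not needed and are not discussed here.

The contents of the sections are as follows.

Section \ref{prel} fixes notation and introduces flags $(H,Q,Z)$, made of a
plane, a conic, and a finite scheme lying on both.

In Section \ref{structure} we describe a curve of subextremal type as the kernel
of a map to a sheaf that depends only on a flag. This is a variant of
\cite{CGN}, Theorem 3.2, and begins with a similar Castelnuovo estimate, but it
requires no theorem on lifting from a plane section. When $Q\subseteq H$ the
description is due to Hartshorne and Schlesinger (\cite{HS}, \S\S2--4; see also
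\cite{NS}). We observe that it works equally well when $Q\not\subseteq H$.

In Section \ref{family} we deduce that the curves of subextremal type are
parameterized by an open subset of a projective bundle over the variety of
flags. The two families come from the two components of this variety.

Section \ref{components} contains the main new point, Lemma \ref{lifting}: if a
curve is obtained from a nodal curve $B$ by doubling a smooth component with a
line bundle $\cL$ of positive degree, then $B$ follows every one-parameter
deformation of the curve. This replaces the case distinctions of \cite{CGN} for
both families. The strategy of deforming one well chosen non-reduced curve comes
from \cite{MDP} and \cite{CGN}. The link between ribbons and double covers,
whose branch divisors are sections of $\cL^{-2}$, is familiar from the work of
Fong \cite{Fong} and Gonz\'alez \cite{Go}, and the ring extension we use is akin
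to the normalization step of Grauert and Remmert \cite{GR}.

\section{Notation and background}\label{prel}

\noindent{\bf 2.1. Conventions}

\begin{itemize}
\item $K$ is an algebraically closed field of characteristic zero, and $R$ is
the homogeneous coordinate ring of $\PP^3=\PP^3_K$.
\item A closed subscheme $X\subseteq\PP^3$ has ideal sheaf $\cI_X$, saturated
ideal $I_X$ and Hilbert function $h_X$.
\item A {\it curve} is a one-dimensional closed subscheme of $\PP^3$ with no
isolated or embedded points. Its Rao function is $\rho_C(j):=h^1(\cI_C(j))$. A
{\it conic} is any plane curve of degree two.
\item We fix $d\ge7$ and $g$, and we assume that
$$r:=\binom{d-3}{2}+1-g\ge3.$$
This holds whenever $g<0$. We put
$$N:=2r+5+\binom d2=\frac32d(d-5)+19-2g.$$
\item Subsets of Hilbert schemes, including irreducible components, carry their
reduced structure.
\end{itemize}

\medskip
\noindent{\bf 2.2. Curves with large Rao function}
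\medskip

A non-degenerate curve $C\in H_{d,g}$ is {\it of subextremal type} if
$\rho_C(j)=r$ for $1\le j\le d-3$. It is {\it subextremal} if
$$\rho_C(j)=\max\{0,\ \min\{r-1+j,\ r,\ r+d-3-j\}\}\quad\text{for all }j\in\ZZ.$$
By semicontinuity the curves of subextremal type form a locally closed subset
$\cF_{SET}$ of $H_{d,g}$. Inside it, $\cF_{SE}$ denotes the set of subextremal
curves and $\cF^{(2)}_{SET}$ the set of curves lying in a double plane.

For $d\ge6$ and $g\le\binom{d-3}{2}+1$, the closure of the family $\cF_{EX}$ of
extremal curves is an irreducible component of $H_{d,g}$ of dimension
$\frac32d(d-3)+9-2g$ (see \cite{MDP}). We quote this only to name the third
component in Corollary \ref{summary}.

\medskip
\noindent{\bf 2.3. Flags}
\medskip

A {\it flag} is a triple $(H,Q,Z)$ where $H$ is a plane, $Q$ is a conic and
$Z\subseteq H\cap Q$ is a finite scheme of length $r$. We always write $x$ for an
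equation of $H$. To a flag we attach the sheaf
$$\cN:={\mathcal H}om_{\cO_Q}(\cI_{Z,Q},\cO_Q(-1)).$$
It has no sections with finite support, and it is the line bundle
$\cO_Q(Z)(-1)$ if $Z$ lies in the smooth locus of $Q$. Since
$\omega_Q=\cO_Q(-1)$, duality on $Q$ gives an exact sequence
\begin{equation}\label{eqN}
0\to\cO_Q(-1)\overset{\xi}{\longrightarrow}\cN\to\omega_Z\to0,
\end{equation}
where $\omega_Z$ is an $\cO_Z$-module of length $r$, and the formula
\begin{equation}\label{h0N}
h^0(\cN(j))=h^1(\cI_{Z,Q}(-j))=
\begin{cases}
r+2j-1&\text{if }j\ge1,\\
r-h_Z(-j)&\text{if }j\le0.
\end{cases}
\end{equation}
For $j\ge1$ we have $H^1(\cO_Q(j-1))=0$, so $H^0(\cN(j))$ maps onto
$H^0(\omega_Z(j))$ and $H^1(\cN(j))=0$. We regard $\xi$ as a section of $\cN(1)$.

Let $W$ be the projective variety of flags. Let $W_1$ be the closed subset where
$Z$ lies on a line, and $W_2$ the closed subset where $Q\subseteq H$.

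\begin{lemma}\label{flags}
We have $W=W_1\cup W_2$. The sets $W_1$, $W_2$ and $W_1\cap W_2$ are irreducible
of dimensions $r+8$, $r+8$ and $r+7$.
\end{lemma}

\begin{proof}
Let $H'$ be the plane of $Q$. If $H'\ne H$, then $Z$ lies on the line
$H\cap H'$. Thus $W=W_1\cup W_2$.

If $Z$ lies on a line $L$, then $L\subseteq H\cap Q$ because $r\ge3$. So a point
of $W_1$ is obtained by choosing $L$, a divisor $Z$ on $L$, two planes $H,H'$
through $L$, and the second line of $Q$ in $H'$. These choices form an
irreducible variety of dimension $4+r+2+2$, and $H=H'$ defines an irreducible
divisor in it.

For $W_2$ it suffices to show that the pairs $Z\subseteq Q$ in a fixed plane $H$
form an irreducible set of dimension $r+5$. We recall the argument of Brun and
Hirschowitz (\cite{BH}, Proposition 3.2). The pairs are cut out locally by $r$
equations in $\Hilb^r(H)\times\PP^5$, which is smooth of dimension $2r+5$ by
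\cite{Fog}. The subschemes of $H$ of length $k$ supported at a given point
depend on $k-1$ parameters (\cite{Br}, \cite{I}), so for fixed $Q$ the schemes
$Z$ depend on at most $r$ parameters. Hence every component dominates $\PP^5$.
The fiber over a smooth conic is $\PP^r$, and the claim follows.
\end{proof}

\section{The structure of a curve of subextremal type}\label{structure}

Consider a flag, a curve $D\subseteq H$ with $I_D=(x,f)$ and $\deg f=d-2$, and a
surjection
\begin{equation}\label{equ}
u:\cI_D\to\cN\qquad\text{with}\quad u(x)=\xi.
\end{equation}
Put $\cI_C:=\ker u$. Then $\cO_C$ is an extension of $\cO_D$ by $\cN$, and
$\chi(\cN)=r-1$. So $C$ is a curve of degree $d$ and genus $g$. We show that the
curves obtained in this way are exactly the ones we want.

\begin{theorem}\label{characterization}
For $C\in H_{d,g}$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $C$ is of subextremal type;
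\item[(ii)] $h^0(\cI_C(2))\le1$, and $xI_Q\subseteq I_C$ for some linear form
$x\ne0$ and some conic $Q$;
\item[(iii)] $\cI_C$ is the kernel of a surjection \eqref{equ}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $\Gamma$ be a general plane section of $C$. Using a
linear form with no zero on $\Gamma$, identify each $H^0(\cO_\Gamma(j))$ with
the algebra $H^0(\cO_\Gamma)$. The images $V_j$ of $H^0(\cO_C(j))$, $j\ge0$, form
an increasing chain of subspaces containing $1$. If $V_j=V_{j+1}$, then $V_j$ is
an ideal, hence the whole algebra. So the numbers
$$v_j:=\dim V_j=h^0(\cO_C(j))-h^0(\cO_C(j-1))$$
increase strictly until they reach $d$. Since $h^0(\cO_C(1))=4+r$, Riemann-Roch
gives
\begin{equation}\label{sum}
\sum_{j\ge2}(d-v_j)=h^1(\cO_C(1))=4+r-(d+1-g)=\binom{d-4}{2}.
\end{equation}

Suppose that $I_C$ contains two independent quadrics. As $d>4$, they have a
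common linear factor $x$. The scheme defined by $I_C:x$ then lies on a line, so
the plane $x=0$ contains a subcurve $P$ of $C$ of degree at least $d-1$. This
gives $h^1(\cO_C(1))\ge h^1(\cO_P(1))\ge\binom{d-3}{2}$, against \eqref{sum}.

Therefore $v_2=6-h^0(\cI_C(2))\ge5$, and $d-v_j\le\max\{0,d-3-j\}$ for $j\ge2$.
By \eqref{sum} all these bounds are attained. So $v_2=5$ and $v_3=6$, that is,
$h^0(\cI_C(2))=1$ and $h^0(\cI_C(3))=5$. Thus $I_C$ contains a quadric and a
cubic not divisible by it. As $d>6$, they are of the form $x\ell$ and $x\phi$
with $x$ linear, and we take $I_Q:=(\ell,\phi)$.

(ii) $\Rightarrow$ (iii). The ideal $I_C:x$ defines a subcurve of $Q$ or the
empty set. It does not contain two independent linear forms, so it equals $I_Q$.
Hence $C$ meets the plane $H=\{x=0\}$ in a scheme of degree $d-2$, and we can
write $\cI_{C\cap H,H}=f\,\cI_{Z,H}(2-d)$ with $\deg f=d-2$ and $Z$ finite. Put
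$I_D:=(x,f)$ and $\cM:=\cI_D/\cI_C$. There is an exact sequence
$$0\to\cO_Q(-1)\overset{x}{\longrightarrow}\cM\to\cO_Z(2-d)\to0,$$
and $\chi(\cM)=\binom{d-3}{2}-g=r-1$ shows that $Z$ has length $r$. The sheaf
$\cM\subseteq\cO_C$ has no sections with finite support. Consequently
$\cI_Q\cM=0$, whence $Z\subseteq Q$, and multiplication by sections of
$\cI_{Z,Q}$ defines an injection $\cM\to\cN$ sending $x$ to $\xi$. It is an
isomorphism, because $\cO_Q(-1)$ has colength $r$ in both sheaves.

(iii) $\Rightarrow$ (i). In degrees below $d-2$ the ideal $I_D$ consists of
multiples of $x$, so
\begin{equation}\label{low}
(I_C)_j=x\,(I_Q)_{j-1}\qquad\text{for }j\le d-3.
\end{equation}
In particular $C$ is non-degenerate. Since $H^1(\cI_D(j))=0$, the space
$H^1(\cI_C(j))$ is the cokernel of $(I_D)_j\to H^0(\cN(j))$. The multiples of $x$
map onto $H^0(\cO_Q(j-1))$. The image of $f$ generates $\omega_Z$, and so
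identifies it with $\cO_Z(2-d)$. Now \eqref{eqN} and \eqref{h0N} give
\begin{equation}\label{rao}
\rho_C(j)=
\begin{cases}
r-h_Z(j+2-d)&\text{if }j\ge1,\\
r-h_Z(-j)&\text{if }j\le0.
\end{cases}
\end{equation}
This equals $r$ for $1\le j\le d-3$.
\end{proof}

\begin{corollary}\label{unique}
A curve $C$ of subextremal type determines its flag, the curve $D$ and, once the
equation $x$ is chosen, the map $u$. It is subextremal if and only if the flag is
in $W_1$, and it lies in a double plane if and only if the flag is in $W_2$.
\end{corollary}

\begin{proof}
We recover $H$ and $Q$ from \eqref{low} with $j=3$, and then $D$ and $Z$ from
$C\cap H$. The difference of two maps \eqref{equ} with kernel $\cI_C$ factors
through the finite length sheaf $\cI_D/(\cI_C+\cI_H)$, so it is zero. By
\eqref{rao}, $C$ is subextremal exactly when $h_Z(k)=\min\{k+1,r\}$ for $k\ge0$,
that is, when $Z$ lies on a line. By \eqref{low}, the only quadric through $C$
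is the sum of $H$ and the plane of $Q$.
\end{proof}

\section{A parameter space for the curves of subextremal type}\label{family}

By the Koszul relation, a map $u:\cI_D\to\cN$ with $u(x)=\xi$ amounts to a
section $\theta=u(f)$ of $\cN(d-2)$ such that
\begin{equation}\label{koszul}
f\xi=x\theta.
\end{equation}
It is surjective if and only if $\theta$ generates $\omega_Z$. We begin with two
examples, of the shapes found in \cite{CGN}, Theorem 6.1 and Lemma 6.3. In each
of them $Z$ consists of $r$ distinct smooth points of $Q$, so $\cN$ is
invertible, and both sides of \eqref{koszul} vanish. The required sections exist
by \S2.3.

\begin{example}\label{examples}
(1) Let $x,y,z$ be independent linear forms and $I_Q=(y,xz)$. Thus $Q$ is the
union of the lines $L=\{x=y=0\}$ and $M=\{y=z=0\}$. Take $Z\subseteq L\setminus M$,
$f=yh$ with $h$ general of degree $d-3$, and $\theta=z\theta_0$, where
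$\theta_0\in H^0(\cN(d-3))$ has no zero on $Z$. This defines a curve
$C_1\in\cF_{SE}$.

Its reduced curve $B=D\cup M$ is nodal. The ideal $I_B=(xy,xz,f)$ is generated by
the maximal minors of
$\left[\begin{smallmatrix}y&z&0\\0&h&x\end{smallmatrix}\right]$, so $B$ is
arithmetically Cohen-Macaulay. The nilradical $\cI_B/\cI_{C_1}\subseteq\cN$ is
generated by $z\xi$ and $z\theta_0$. Hence it is $z\,\cN(-1)\cong\cN(-1)|_L$, a
line bundle of degree $r-2$ on $L$.

(2) Let $I_Q=(x,\phi)$ define a smooth conic. Take $f=\phi h$ with $h$ general of
degree $d-4$, and $\theta$ with no zero on $Z$. This defines a curve
$C_2\in\cF^{(2)}_{SET}$. Its reduced curve is the nodal plane curve $B=D$, and
its nilradical is $\cN$, a line bundle of degree $r-2$ on $Q$.

The same choice of $f$ and $\theta$, for a pair of lines $Q\subseteq H$ with $Z$
on one of them, gives a curve whose flag is in $W_1\cap W_2$.
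\end{example}

\begin{theorem}\label{families}
The irreducible components of $\cF_{SET}$ are $\cF_{SE}$ and $\cF^{(2)}_{SET}$.
Both have dimension $N$, and their intersection is irreducible of dimension
$N-1$.
\end{theorem}

\begin{proof}
For each flag consider the vector space
$$E:=\frac{\{(f,\theta)\in R_{d-2}\oplus H^0(\cN(d-2))\mid f\xi=x\theta\}}
{\{(ax,a\xi)\mid a\in R_{d-3}\}}.$$
The pairs $(D,u)$ as in \eqref{equ} correspond bijectively to the lines in $E$
for which $x\nmid f$ and $\theta$ generates $\omega_Z$. As $x$ annihilates
$\omega_Z$, both sides of \eqref{koszul} lie in $H^0(\cO_Q(d-2))\,\xi$, and
$R_{d-2}$ maps onto this space. So \eqref{koszul} imposes exactly $2d-3$
conditions, and by \eqref{h0N}
$$\dim E=\binom d2+(r+2d-5)-(2d-3)=\binom d2+r-2$$
for every flag.

Since $Q$ is Gorenstein, ${\mathcal E}xt^1_{\cO_Q}(\cI_{Z,Q},\cO_Q)=0$. By base
change for ${\mathcal E}xt$ (\cite{AK}, \S1), the sheaves $\cN$ are therefore the
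fibers of the corresponding ${\mathcal H}om$ sheaf on $\PP^3\times W$, which is
flat over $W$. Hence the spaces $E$ form a vector bundle on $W$. (The equation
$x$ is chosen locally on $W$; rescaling $x$ and $f$ by the same factor does not
change $\ker u$.) The pairs $(D,u)$ form an open subset $U$ of the associated
projective bundle, and the kernels of the maps $u$ define a flat family of curves
over $U$. By Theorem \ref{characterization} and Corollary \ref{unique}, the
resulting morphism $U\to\cF_{SET}$ is bijective, and it carries the parts of $U$
over $W_1$ and $W_2$ onto $\cF_{SE}$ and $\cF^{(2)}_{SET}$.

The parts of $U$ over $W_1$, $W_2$ and $W_1\cap W_2$ are non-empty by Example
\ref{examples}. By Lemma \ref{flags} they are irreducible of dimensions $N$, $N$
and $N-1$, because $(r+8)+\binom d2+r-3=N$. Finally, both families are closed in
$\cF_{SET}$: the first is defined by $\rho_C(d-1)\ge r-2$, and the second is
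closed because the double planes form a complete variety.
\end{proof}

\section{The components of the Hilbert scheme}\label{components}

It remains to see that $C_1$ and $C_2$ cannot be deformed out of $\cF_{SET}$. By
a {\it deformation} of a curve $C$ we mean a closed subscheme of
$\PP^3_{K[[t]]}$, flat over $K[[t]]$, whose closed fiber is $C$.

\begin{lemma}\label{lifting}
Let $C$ be a curve such that $B:=C_{red}$ is nodal and $\cL:=\cI_B/\cI_C$ is a
line bundle of positive degree on a smooth irreducible component $Y$ of $B$. Then
every deformation $X$ of $C$ contains a deformation of $B$.
\end{lemma}

\begin{proof}
Consider pairs $(\cA,\cJ)$, where $\cA\subseteq\cO_X[1/t]$ is a coherent
$\cO_X$-subalgebra and $\cJ\subseteq\cA$ is an ideal, such that
\begin{equation}\label{pair}
\cJ^2\subseteq t\cA\subseteq\cJ,\qquad \cA/\cJ=\cO_B,\qquad \cJ/t\cA\cong\cL.
\end{equation}
The last two conditions refer to $\cO_X$-algebras and $\cO_X$-modules,
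respectively. One such pair is $(\cA_0,\cJ_0):=(\cO_X,\cI_{B,X})$. We show that
every pair gives a new one with $\cA':=t^{-1}\cJ$. We use twice that there is no
non-zero map $\cL^{\otimes2}\to\cO_Y$.

\underline{Step 1}. The rule $(a,b)\mapsto ab/t\bmod\cJ$, for $a,b\in\cJ$, gives
zero when $a$ or $b$ is in $t\cA$. So it defines a map $\cL^{\otimes2}\to\cO_B$.
This map vanishes on $Y$ for degree reasons, and on the other components because
$\cL$ is supported on $Y$. As $B$ is reduced, it is zero. Thus
$\cJ^2\subseteq t\cJ$, which says that $\cA'$ is an algebra.

\underline{Step 2}. The algebra $\cE:=\cA'/t\cA'=\cA'/\cJ$ contains $\cA/\cJ$, and
we have an exact sequence
$$0\to\cO_B\to\cE\to\cL\to0.$$
It stays exact on restriction to $Y$, since $\cO_Y\to\cE|_Y$ is injective at the
generic point. So $\cE|_Y$ is a locally free algebra of rank two, and the trace
splits it as $\cO_Y\oplus\cL$. The square of a section of trace zero lies in
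$\cO_Y$. Hence the multiplication on the second summand is a map
$\cL^{\otimes2}\to\cO_Y$, and it is zero.

It follows that the finite morphism $(\Spec\cE)_{red}\to B$ is birational and
bijective. A finite birational morphism from a reduced curve onto $B$ is the
normalization of some of the nodes, so ours is an isomorphism. Let
$\cJ'\subseteq\cA'$ be the preimage of the nilradical of $\cE$. Then
$\cA'/\cJ'=\cO_B$, and the sequence above gives $\cJ'/t\cA'\cong\cL$. The square
of the nilradical is a subsheaf of this line bundle that vanishes at the generic
point of $Y$, so it is zero. Thus $(\cA',\cJ')$ satisfies \eqref{pair}.

\underline{Step 3}. Iterating, we get pairs $(\cA_n,\cJ_n)$ with
$t\cA_{n+1}=\cJ_n$. The sheaves $\cK_n:=t^n\cA_n$ form a decreasing chain of
ideals of $\cO_X$, and multiplication by $t^n$ is an isomorphism
$$\cO_B=\cA_n/\cJ_n\longrightarrow\cK_n/\cK_{n+1}.$$
Hence $\cK_i=t^i\cO_X+\cK_n$ for $i\le n$, and $\cO_X/\cK_n$ is flat over
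$K[t]/(t^n)$ with closed fiber $\cO_B$. By Grothendieck's existence theorem
(\cite{EGA}, 5.1.8), this compatible system of subschemes comes from a closed
subscheme of $X$, which is a deformation of $B$.
\end{proof}

\begin{theorem}\label{main}
The closures of $\cF_{SE}$ and $\cF^{(2)}_{SET}$ are irreducible components of
$H_{d,g}$.
\end{theorem}

\begin{proof}
Let $\cF$ be one of the two families, and let $C\in\cF$ be the corresponding
curve $C_1$ or $C_2$ of Example \ref{examples}. We claim that the geometric
generic fiber $C'$ of any deformation $X$ of $C$ is of subextremal type.

Since $r-2>0$, Lemma \ref{lifting} provides a deformation
$\widetilde B\subseteq X$ of $B$. As $H^1(\cI_B(j))=0$ for all $j$, the generators
of $I_B$ lift to generators of the ideal of $\widetilde B$. For $C_2$ we obtain
lifts $\tilde x,\tilde f$ of $x,f$. For $C_1$ we obtain $\tilde f$ and two
quadrics lifting $xy$ and $xz$. These quadrics have a common factor over $K((t))$,
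because $\deg B>4$, and by Gauss's lemma we can take this factor to be a lift
$\tilde x$ of $x$. In both cases $(\tilde x,\tilde f)$ defines a deformation
$\widetilde D\subseteq\widetilde B\subseteq X$ of $D$.

The sheaf $\cI_{\widetilde D}/\cI_X$ is flat over $K[[t]]$, and its closed fiber is
the line bundle $\cN$ on $Q$. By Nakayama's lemma it is locally cyclic, so its
annihilator defines a deformation $\widetilde Q$ of $Q$. The equations of $Q$
lift, so the generic fiber of $\widetilde Q$ is a conic. By construction
$\tilde xI_{\widetilde Q}\subseteq I_X$, and $h^0(\cI_{C'}(2))\le1$ by
semicontinuity. The claim now follows from Theorem \ref{characterization}, applied
over the algebraic closure of $K((t))$.

Let $\cG$ be a component of $H_{d,g}$ containing $\cF$. If $\cG$ were not
contained in $\overline{\cF_{SET}}$, the same would be true of some integral curve
in $\cG$ through the point $C$. Normalizing and completing that curve, we would
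get a deformation contradicting the claim. So $\dim\cG\le N$ by Theorem
\ref{families}, and $\cG=\overline{\cF}$.
\end{proof}

Putting everything together, we obtain \cite{CGN}, Corollary 6.5, in the range
conjectured there.

\begin{corollary}\label{summary}
Let $d\ge7$ and $g\le\binom{d-3}{2}-2$. The closures of $\cF_{SE}$,
$\cF^{(2)}_{SET}$ and $\cF_{EX}$ are three distinct irreducible components of
$H_{d,g}$, each with generically smooth support. The first two are of dimension
$\frac32d(d-5)+19-2g$, and their intersection has codimension one in each. The
third is of dimension $\frac32d(d-3)+9-2g$.
\end{corollary}

\begin{proof}
By Theorems \ref{families} and \ref{main}, the first two closures are distinct
components of dimension $N$. Their intersection is a proper closed subset of each
and contains a set of dimension $N-1$. The third is the component recalled in
\S2.2, of dimension $N+3d-10>N$. A reduced variety over $K$ is generically
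smooth.
\end{proof}

\begin{remark}
The bound on $g$ cannot be raised. Section \ref{structure} is also valid for
$r=1,2$. Then every $Z$ lies on a line, so $\cF_{SET}=\cF_{SE}$ and there is no
second family. For the components of $H_{d,g}$ when $r=2$, see Sabadini
\cite{Sa}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} A.~Altman, S.~Kleiman, {\it Compactifying the Picard scheme}, Adv.
Math. {\bf 35} (1980), 50--112.

\bibitem{Br} J.~Brian\c con, {\it Description de $\Hilb^n\mathbb C\{x,y\}$},
Invent. Math. {\bf 41} (1977), 45--89.

\bibitem{BH} J.~Brun, A.~Hirschowitz, {\it Le probl\`eme de Brill-Noether pour
les id\'eaux de $\PP^2$}, Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987), 171--200.

\bibitem{CGN} N.~Chiarli, S.~Greco, U.~Nagel, {\it Families of space curves with
large cohomology}, arXiv:math/0512298.

\bibitem{Fog} J.~Fogarty, {\it Algebraic families on an algebraic surface}, Amer.
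J. Math. {\bf 90} (1968), 511--521.

\bibitem{Fong} L.-Y.~Fong, {\it Rational ribbons and deformation of hyperelliptic
curves}, J. Algebraic Geom. {\bf 2} (1993), 295--307.

\bibitem{Go} M.~Gonz\'alez, {\it Smoothing of ribbons over curves}, J. Reine
Angew. Math. {\bf 591} (2006), 201--235.

\bibitem{GR} H.~Grauert, R.~Remmert, {\it Coherent analytic sheaves}, Springer,
1984.

\bibitem{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique
III, premi\`ere partie}, Publ. Math. IH\'ES {\bf 11} (1961).

\bibitem{HS} R.~Hartshorne, E.~Schlesinger, {\it Curves in the double plane},
Comm. Algebra {\bf 28} (2000), 5655--5676.

\bibitem{I} A.~Iarrobino, {\it Punctual Hilbert schemes}, Mem. Amer. Math. Soc.
{\bf 10} (1977), no.~188.

\bibitem{MDP} M.~Martin-Deschamps, D.~Perrin, {\it Le sch\'ema de Hilbert des
courbes gauches localement Cohen-Macaulay n'est (presque) jamais r\'eduit}, Ann.
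Sci. \'Ecole Norm. Sup. {\bf 29} (1996), 757--785.

\bibitem{N} S.~Nollet, {\it Subextremal curves}, Manuscripta Math. {\bf 94}
(1997), 303--317.

\bibitem{NS} S.~Nollet, E.~Schlesinger, {\it Curves on a double surface},
arXiv:math/0112168.

\bibitem{Sa} I.~Sabadini, {\it On the Hilbert scheme of curves of degree $d$ and
genus $\binom{d-3}{2}-1$}, Le Matematiche {\bf 55} (2000), 517--531.

\end{thebibliography}

\end{document}
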